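\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dive}{div}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmJ}{\mathrm{J}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isometric minimal surfaces in $\s^2\times\R$ and $\h^2\times\R$]
{The classification of isometric minimal surfaces\\
in $\s^2\times\R$ and $\h^2\times\R$}
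\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two minimal isometric immersions of a simply connected surface into $\s^2\times\R$ are associate. The same holds in $\h^2\times\R$, unless the metric has curvature $-1$ or belongs to an explicit one-parameter family, in which case there are exactly two associate families. The best previous bound, for non-constant curvature, was six families in either space. The result is local.
\end{abstract}

\maketitle

\section{Introduction}

A simply connected minimal surface in $\R^3$ is determined by its metric, up to rigid motions and up to the choice of a member of its associate family. The reason is that the Gauss and Codazzi equations determine the shape operator up to a constant rotation.

Let $\M^2=\s^2$ or $\M^2=\h^2$, with curvature $\kappa=1$ or $\kappa=-1$. Daniel \cite[theorem 3.3]{daniel09} proved that a simply connected surface in $\M^2\times\R$ is determined by a quadruple $(\rmd s^2,\rmS,T,\nu)$ subject to compatibility equations. Here $\rmd s^2$ is the metric, $\rmS$ is the shape operator, and $T$ and $\nu$ are the tangential and normal components of the vertical unit vector; $\nu$ is called the angle function. He deduced \cite[theorem 4.2]{daniel09} that a minimal immersion $f$ lies in a family $(f_\theta)$ of minimal isometric immersions, the associate family, with data
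$$(\rmd s^2,e^{\theta\rmJ}\rmS,e^{\theta\rmJ}T,\nu),$$
where $\rmJ$ is the rotation by $\frac\pi2$. Another construction was given by Hauswirth, S\'a Earp and Toubiana \cite{hset}. We say that two immersions are \emph{associate} if one is congruent to a member of the associate family of the other.

The Gauss equation now reads $K=\det\rmS+\kappa\nu^2$, so the metric no longer gives $\det\rmS$ directly. S\'a Earp and Toubiana asked whether isometric minimal immersions are nevertheless associate; the question is recorded in \cite[section 4.1]{daniel09}. They proved this for screw motion surfaces \cite{screw}. In $\h^2\times\R$ there are counterexamples, with constant curvature $-1$ \cite{hset} and among the surfaces invariant by hyperbolic screw motions (S\'a Earp \cite{saearp}). The problem of describing all the exceptions is raised in \cite{hset} and \cite{gmm}. The strongest result known to us is due to Daniel \cite{daniel15}. He classified the minimal surfaces of constant curvature, and he proved that a surface of non-constant curvature has at most six pairwise non-associate minimal isometric immersions into $\M^2\times\R$.

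In this paper we solve this problem. For $\lambda>0$ we consider on $\R^2$ the complete metric
$$\rmd s_\lambda^2=\rmd u^2+\Lambda(u)^2\rmd v^2,\qquad
\Lambda(u)=\sqrt{\lambda+\cosh^2u}.$$

\begin{thmintro}[theorem \ref{main} and corollary \ref{count}]
Let $\Sigma$ be a simply connected Riemannian surface.
\begin{enumerate}
\item Any two minimal isometric immersions of $\Sigma$ into $\s^2\times\R$ are associate.
\item Any two minimal isometric immersions of $\Sigma$ into $\h^2\times\R$ are associate, unless $\Sigma$ has constant curvature $-1$ or admits a local isometry into $(\R^2,\rmd s_\lambda^2)$ for some $\lambda>0$.
\item In the last case $\Sigma$ has exactly two associate families of minimal isometric immersions into $\h^2\times\R$. Up to sign, their angle functions are $\frac{\sinh u}{\Lambda(u)}$ and $\frac{\cosh u}{\Lambda(u)}$.
\end{enumerate}
\end{thmintro}

Thus, outside these exceptions, the family constructed in \cite{daniel09} contains all minimal isometric immersions up to congruence, and the uniqueness statement of \cite[theorem 3.3]{daniel09} holds for minimal surfaces, up to association, with the metric as the only datum. The bound six is replaced by the optimal bounds one and two. We assume neither completeness nor symmetry. The pairs in (3) are of the kind found by S\'a Earp (see also \cite[section 5]{daniel15}); what is new is that there are no others.

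We start, as in \cite{daniel15}, from an overdetermined system for the angle function. The main step is to show that the ratio $(1-\nu_1^2)/(1-\nu_2^2)$ of two solutions is constant. If it is not, we expand the solutions formally along the locus $\nu_1^2=\nu_2^2$, which need not meet the surface. This gives a system of ordinary differential equations whose solutions are algebraic functions, and we solve it by studying their singularities, in the spirit of the Kovalevskaya--Painlev\'e method. One solution survives. We exclude it by showing that its angle function cannot be real.

\section{Preliminaries}

\subsubsection*{Notations.}
All surfaces are connected, and simply connected surfaces are given an orientation. We write $K$ for the curvature of $\Sigma$ and $\|\cdot\|$ for the norm of its metric. In a conformal parameter $z=x+it$, the symbols $\nabla$, $\Delta$ and $|\cdot|$ refer to the Euclidean metric $\rmd x^2+\rmd t^2$. Conformal minimal immersions are real analytic, and so are all the functions attached to them below.

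\subsection{The angle function}

Let $f:\Sigma\to\M^2\times\R$ be a minimal isometric immersion. Its height function $h$ is harmonic and has gradient $T$. By \cite{daniel09} we have
\begin{equation}\label{compat}
K=\det\rmS+\kappa\nu^2,\qquad
\rmd\nu=-\langle\rmS T,\cdot\rangle,\qquad
\|T\|^2+\nu^2=1.
\end{equation}
Since $\rmS$ is symmetric and trace-free, $\|\rmS T\|^2=-\|T\|^2\det\rmS$. Hence
\begin{equation}\label{gradnu}
\|\rmd\nu\|^2=(1-\nu^2)(\kappa\nu^2-K).
\end{equation}
In particular $K$ is constant if $\nu$ is. The following criterion is known (see \cite{hset,daniel15}).

\begin{lemma}\label{criterion}
Two minimal isometric immersions $f_1,f_2$ of a simply connected surface into $\M^2\times\R$ are associate if and only if $\nu_1^2=\nu_2^2$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, then $\nu_2=\pm\nu_1$ by analyticity. After composing $f_2$ with an isometry we may assume that $\nu_2=\nu_1$ \cite[proposition 3.8]{daniel09}. If $\nu_1^2=1$ identically, both immersions are horizontal and they are congruent. Otherwise $\rmd h_1$ and $\rmd h_2$ are the real parts of non-zero holomorphic forms with the same modulus, so $T_2=e^{\theta\rmJ}T_1$ for a constant $\theta$. Then $\rmS_2T_2=\rmS_1T_1$ gives $\rmS_2=e^{\theta\rmJ}\rmS_1$. We conclude by the uniqueness in \cite[theorem 3.3]{daniel09}.
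\end{proof}

We will use two results of \cite{daniel15}.
\begin{itemize}
\item[(D1)] (Section 2.2.) Let $\Sigma$ be simply connected and real analytic. Let $\nu:\Sigma\to(-1,1)$ satisfy \eqref{gradnu} and
$\Delta_\Sigma\nu-2K\nu+\kappa(1+\nu^2)\nu=0$, where $\Delta_\Sigma$ is the Laplace--Beltrami operator. Then $\nu$ is the angle function of a minimal isometric immersion of $\Sigma$ into $\M^2\times\R$.
\item[(D2)] (Section 4.) A minimal surface of constant curvature in $\M^2\times\R$ is either totally geodesic, or part of an associate surface of the surface $\cC_0\subset\h^2\times\R$ foliated by horocycles described in \cite[section 4.3]{daniel09}. In the first case $(K,\nu^2)$ is $(\kappa,1)$ or $(0,0)$; in the second case $K=\kappa=-1$.
\end{itemize}

\subsection{Three equations in a conformal parameter}

We assume that $K$ is not constant. We work in a conformal disc, with metric $E|\rmd z|^2$, on which $\nu\neq0,\pm1$, $\rmd\nu\neq0$ and $K\neq\kappa$. We set
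$$r=\frac1{1-\nu^2},\quad b=-\frac{4\kappa E}{r},\quad j=(1-\kappa K)r,\quad
\ell=\log r,\quad\mu=\log|j|+\frac\ell2.$$
Notice that $r>1$.

\begin{lemma}\label{threeeq}
The function $\log|b|$ is harmonic, and
\begin{gather}
|\nabla\ell|^2=b(r-1)(1-j),\label{one}\\
2\Delta\ell=b(r-j),\label{two}\\
(j-1)\Delta\mu=|\nabla\mu|^2+\frac b4(j-1)^2.\label{three}
\end{gather}
\end{lemma}

\begin{proof}
We have $b=-4\kappa|\nabla h|^2$ and $h$ is harmonic, so $\log|b|$ is harmonic. Hence $\Delta\ell=\Delta\log E=-2KE$, which is \eqref{two}. Equation \eqref{one} is \eqref{gradnu}.

We write $\nu=\tanh\omega$. Then \eqref{one} and \eqref{two} become $4|\nabla\omega|^2=br(1-j)$ and $4\Delta\omega=b\sinh\omega\cosh\omega$. Any function $\omega$ without critical points satisfies
$$\Delta\log|\nabla\omega|=\dive\frac{\Delta\omega\,\nabla\omega}{|\nabla\omega|^2};$$
this is the real part of $(\log\omega_z)_{z\bar z}=(\omega_{z\bar z}/\omega_z)_z$. Here it reads $\Delta\log|r(1-j)|=\dive\frac{\nabla\ell}{1-j}$, that is,
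$$\dive\left(\frac j{j-1}\nabla\Big(\mu+\frac\ell2\Big)\right)=0.$$
Expanding, we get $(j-1)\Delta(\mu+\frac\ell2)=|\nabla\mu|^2-\frac14|\nabla\ell|^2$. With \eqref{one} and \eqref{two} this gives \eqref{three}.
\end{proof}

Equation \eqref{three} is a form of equation (M3) of \cite{daniel15}.

\subsection{Some facts about Puiseux series}

Let $\Omega$ be an algebraically closed field of characteristic $0$. The field $\Omega\{\!\{x\}\!\}=\bigcup_N\Omega(\!(x^{1/N})\!)$ of formal Puiseux series is algebraically closed. We denote by $\ord u$ the lowest exponent of a series $u$. We write $u=O(v)$ if $\ord u\geqslant\ord v$, $u=o(v)$ if $\ord u>\ord v$, and $u\sim v$ if $u-v=o(v)$. A series $u=O(1)$ is called bounded, and its constant term $u_0$ is called its limit; we write $u\to u_0$. We write $u\equiv v$ if $u-v=o(1)$. We use the same language for any valuation.

We also recall that, in characteristic $0$, a derivation extends in a unique way to any algebraic extension.

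\section{Pairs of minimal isometric immersions}

In this section we prove the following theorem.

\begin{thm}\label{main}
Let $\Sigma$ be a simply connected Riemannian surface and let $f_1,f_2:\Sigma\to\M^2\times\R$ be minimal isometric immersions that are not associate. Then $\M^2=\h^2$, and one of the following holds:
\begin{enumerate}
\item $K=-1$ identically,
\item there exist $\lambda>0$ and a local isometry $(u,v):\Sigma\to(\R^2,\rmd s^2_\lambda)$ such that, up to exchanging $f_1$ and $f_2$,
$$\nu_1^2=\frac{\sinh^2u}{\Lambda(u)^2},\qquad\nu_2^2=\frac{\cosh^2u}{\Lambda(u)^2}.$$
\end{enumerate}
In the second case we have $K+1=(1-\nu_1^2)(1-\nu_2^2)$.
\end{thm}

We denote by $r_k,b_k,j_k,\ell_k,\mu_k$ the functions attached to $f_k$, for $k=1,2$. The main step is the following proposition.

\begin{prop}\label{key}
If $K$ is not constant, then $r_2/r_1$ is constant.
\end{prop}

In sections \ref{secpair} to \ref{secend} we assume that neither $K$ nor $r_2/r_1$ is constant, and we look for a contradiction.

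\subsection{The equations of a pair}\label{secpair}

The function $\log(r_2/r_1)=\log(b_1/b_2)$ is harmonic and not constant. So, on a small disc where lemma \ref{threeeq} applies to both immersions, there is a conformal parameter $z=x+it$ such that $r_2/r_1=e^{2x}$. With $\varepsilon_1=-1$ and $\varepsilon_2=1$, we define new functions $r,j,b$ by
$$r_k=re^{\varepsilon_kx},\qquad j_k=je^{\varepsilon_kx},\qquad b_k=be^{-\varepsilon_kx}.$$
We set $\ell=\log r$, $\mu=\log|j|+\frac\ell2$ and $H=\log|b|$; only the derivatives of these logarithms will be used. Then $H$ is harmonic, $\ell_k=\ell+\varepsilon_kx$ and $\mu_k=\mu+\frac32\varepsilon_kx$. We also set
$$s=\sinh x,\qquad c=\cosh x,\qquad n=\frac{\ell_x}s,\qquad m=\frac{\mu_x}s.$$
Adding and subtracting the equations of lemma \ref{threeeq} for $k=1,2$, we obtain
\begin{gather}
2n=b(1-jr),\label{E1}\\
|\nabla\ell|^2+1=b\big(r+j-c(1+jr)\big),\label{E2}\\
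2\Delta\ell=b(r-j),\label{E3}\\
\Delta\mu=\frac{3m}j+\frac b4\Big(j-\frac1j\Big),\label{E4}\\
\Delta\mu+|\nabla\mu|^2+\frac94-3cm=\frac b2(j-c).\label{E5}
\end{gather}
The difference of the last two equations is
\begin{equation}\label{E6}
|\nabla\mu|^2+\frac94+3m\Big(\frac1j-c\Big)=\frac b4\Big(\frac1j-2c+j\Big).
\end{equation}

We now regard all these functions as germs of holomorphic functions of two independent variables $z$ and $w$, the surface being $w=\bar z$. We denote by $\cK$ the field of meromorphic germs. We set $\partial_\tau=-i\partial_t$, so that
$$\partial_x=\partial_z+\partial_w,\quad\partial_\tau=\partial_z-\partial_w,\quad
|\nabla u|^2=u_x^2-u_\tau^2,\quad\Delta u=u_{xx}-u_{\tau\tau}.$$
Since $H$ is harmonic, $b=B_1(z)B_2(w)$ with $B_2(w)=\pm\overline{B_1(\bar w)}$.

\subsection{Formal expansions along $x=0$}

The line $x=0$ need not meet our disc, so we reach it algebraically. Let $F_1\subset\cK$ be the field generated over $\C$ by $e^{z/2}$, $B_1$ and the derivatives of $B_1$. Let $F_2$ be defined in the same way with $e^{w/2}$ and $B_2$. Let $L=F_1F_2$; it contains $e^x$, $b$ and their derivatives.

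We choose $\C$-embeddings $\iota_k$ of $F_k$ into a field $\F$, generated by their images, such that $\iota_1(e^{z/2})\iota_2(e^{w/2})=1$ and such that the two images are algebraically independent over $\C(\iota_1(e^{z/2}))$. We set $Z=\iota_1(e^z)$. By algebraic independence, there is a derivation $D$ of $\F$ with $D\iota_1=\iota_1\partial_z$ and $D\iota_2=-\iota_2\partial_w$. We have $DZ=Z$.

We send $u\in F_k$ to the series $\sum_N\iota_k(u^{(N)})x^N/N!$. Here $x$ is an indeterminate; the notation is consistent, since the function $e^x$ is sent to the series $e^x$. We obtain a homomorphism $F_1\otimes_\C F_2\to\F[[x]]$, under which $\partial_x$ becomes $\frac\rmd{\rmd x}$ and $\partial_\tau$ becomes $D$, acting on the coefficients.

This homomorphism is injective. Indeed, suppose that $\sum u_\alpha\otimes v_\alpha$ is in the kernel, with the $u_\alpha$ linearly independent over $\C$. The kernel is stable under $\partial_z$, and the Wronskian of the $u_\alpha$ is a non-zero element of $F_1$. Hence all the $v_\alpha$ vanish. For the same reason $F_1\otimes_\C F_2\to\cK$ is injective. Thus we have embedded $L$ into $\F(\!(x)\!)$. The series $b$ has order $0$ and its derivatives are bounded.

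If $r$ is algebraic over $L$, then so is $j$, by \eqref{E1}. Hence $L(r,j)$ has a transcendence basis $\cY$ over $L$ equal to $\emptyset$, $\{r\}$ or $\{r,j\}$. Let $F$ be the algebraic closure of $L(\cY)$ in $\cK$. By \eqref{E1} and \eqref{E2} it contains $\ell_x$ and $\ell_\tau$. Let $\Omega$ be an algebraic closure of the field of rational functions $\F(\cY)$. We extend $D$ to $\Omega$ by $D\cY=0$. We extend our embedding to
$$F\subset\Omega\{\!\{x\}\!\},$$
the elements of $\cY$ being sent to the corresponding constant series.

\begin{lemma}\label{tame}
The field $F$ is stable under $\partial_x$ and $\partial_\tau$, and every non-zero $u\in F$ satisfies
\begin{equation}\label{star}
u_\tau=O(u),\qquad xu_x=(\ord u)u+o(u).
\end{equation}
\end{lemma}

\begin{proof}
If the first derivatives of the elements of $\cY$ lie in $F$, then $F$ is stable and
\begin{equation}\label{chain}
u_x=\frac{\rmd u}{\rmd x}+\sum_{y\in\cY}y_x\,\partial_yu,\qquad
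u_\tau=Du+\sum_{y\in\cY}y_\tau\,\partial_yu,
\end{equation}
where $\partial_y$ acts on the coefficients. Indeed, both sides are derivations that agree on $L(\cY)$. So it suffices to prove that the derivatives of the elements of $\cY$ are bounded elements of $F$. There is nothing to prove if $\cY=\emptyset$.

Assume that $\cY=\{r,j\}$. Then $\ell_x=O(x)$ and $\ell_\tau=O(1)$ by \eqref{E1} and \eqref{E2}. We differentiate \eqref{E1} and use \eqref{E3}. Modulo bounded elements of $F$, both $\ell_{xx}$ and $\ell_{\tau\tau}$ are equal to $-\frac12bsrj_x$, and $\ell_{x\tau}$ is equal to $-\frac12bsrj_\tau$. Therefore the two derivatives of \eqref{E2} form a linear system for $(j_x,j_\tau)$ whose coefficients are bounded elements of $F$ and whose matrix is $b(1-r)\mathrm{I}_2+O(x)$. Hence $j_x$ and $j_\tau$ are bounded elements of $F$.

Assume that $\cY=\{r\}$. Then \eqref{chain} holds, and by \eqref{E1} and \eqref{E2} it suffices to prove that $j$ is bounded. Suppose instead that $bj\sim\beta x^{-e}$ with $e>0$ and $\beta\in\Omega^*$. Then
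$$\ell_x\sim-\tfrac12r\beta x^{1-e},\qquad|\nabla\ell|^2\sim(1-r)\beta x^{-e},\qquad\ell_\tau=o(x^{-e}).$$
By \eqref{chain} we have $2\Delta\ell=2\frac{\rmd\ell_x}{\rmd x}-2D\ell_\tau+r\partial_r|\nabla\ell|^2$. So the coefficient of $x^{-e}$ in \eqref{E3} gives
\begin{equation}\label{beta}
r(1-r)\partial_r\beta=-(1+(e-2)r)\beta.
\end{equation}
Next, $\mu_x=-\frac ex+\alpha\ell_x+o(\frac1x)$ and $\mu_\tau=\alpha\ell_\tau+O(1)$, where
$$\alpha=\frac{r\partial_rj}j+\frac12\to\alpha_0=-\frac{1+(2e-3)r}{2(1-r)}.$$
Substituting in \eqref{E6}, we get
$$(e^2+3e)x^{-2}+\Gamma\beta x^{-e}=o(x^{-2})+o(x^{-e}),$$
with
$$\Gamma=\frac{2e+3}2r\alpha_0+(1-r)\alpha_0^2-\frac14
=\frac{r\big(e-4-3(2e-3)r\big)}{2(1-r)}.$$
Since $r$ is an indeterminate, $\Gamma\neq0$. Hence $e=2$ and $\frac{r\beta}{1-r}=\frac{20}{2+3r}$. But for $e=2$ equation \eqref{beta} says that $\partial_r\frac{r\beta}{1-r}=0$. This is a contradiction.
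\end{proof}

We set $\partial_c=\frac1s\partial_x$. This operator commutes with $\partial_\tau$, and $\partial_cc=1$, $\partial_c\ell=n$, $\partial_c\mu=m$. By \eqref{star}, if $v\in F^*$ then
\begin{equation}\label{sv}
(sv)_x=(1+\ord v)v+o(v).
\end{equation}
In particular $(sv)_x\equiv v$ when $v$ is bounded.

\begin{lemma}\label{regular}
The series $r$ and $j$ have order $0$ and their limits are different from $1$. The series $n$, $m$, $\partial_cH$ and $\partial_cm$ are bounded.
\end{lemma}

\begin{proof}
By \eqref{star}, $\ell_\tau$, $\mu_\tau$ and their $\tau$-derivatives are bounded. Let $\gamma=\ord r$, and suppose that $\gamma\neq0$. Then $\ell_x\sim\gamma/x$ and $\Delta\ell\sim-\gamma/x^2$, and \eqref{E1} gives $bjr\sim-2\gamma/x^2$. If $\gamma>0$, then $\ord j<-2$, which contradicts \eqref{E3}. If $\gamma<0$, then $j=o(x^{-2})$, so \eqref{E3} gives $br\sim-2\gamma/x^2$. The right-hand side of \eqref{E2} is then $o(x^{-2})$, whereas the left-hand side is equivalent to $\gamma^2/x^2$. Hence $\gamma=0$, and so $n=o(x^{-2})$.

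Suppose that $\ord j=-e<0$. Then $n\sim-\frac12bjr$ and $\ell_x^2=o(j)$, so \eqref{E2} gives $r\to1$. Then \eqref{E3} and \eqref{sv} give $1-e=1$, which is false. Suppose that $\ord j>0$. Then $m$ has order $-2$ and $\Delta\mu=O(x^{-2})$, which contradicts \eqref{E4}. Hence $\ord j=0$. It follows that $n$ is bounded and that $m=o(x^{-2})$.

Suppose that $\ord m=-e<0$. Then $\mu_x^2=o(m)$, so \eqref{E6} gives $j\to1$. Then \eqref{E4} and \eqref{sv} give $1-e=3$, which is false. Hence $m$ is bounded.

Now \eqref{E2} gives $1-\ell_\tau^2\equiv b(r-1)(1-j)$. If $r\to1$, then $\ell_\tau\to0$ by \eqref{star}, which is impossible. If $j\to1$, then $\ell_\tau^2\to1$ and $\mu_\tau\equiv\frac12\ell_\tau$, whereas \eqref{E6} gives $\mu_\tau^2\to\frac94$. This is also impossible.

Finally, the series
$$\partial_cr=rn,\qquad\partial_cj=j\Big(m-\frac n2\Big),\qquad
\partial_c|\nabla\ell|^2=2n\ell_{xx}-2\ell_\tau n_\tau$$
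are bounded, and so is $\partial_c|\nabla\mu|^2$. The factor of $b$ in \eqref{E2} has order $0$, so applying $\partial_c$ to \eqref{E2} shows that $\partial_cH$ is bounded. Since $\frac1j-c$ has order $0$, applying $\partial_c$ to \eqref{E6} then shows that $\partial_cm$ is bounded.
\end{proof}

\subsection{A system of ordinary differential equations}\label{secode}

The limits of the bounded elements of $F$ form a subfield of $\Omega$ that contains $\F$. By \eqref{star}, $\partial_\tau$ induces a derivation of this field, which extends $D$ and which we denote by a dot.

\emph{In sections \ref{secode} and \ref{secsolve}, the letters $r,j,b,n,m$ denote the limits of the corresponding series.} We denote by $P$, $Q$ and $\dot H$ the limits of $\ell_\tau$, $\mu_\tau$ and $H_\tau$. Thus $\dot H=\dot b/b$ and $Q=\frac P2+\frac{\rmd j/\rmd\tau}{j}$, where $\frac{\rmd}{\rmd\tau}$ is another notation for the dot. We set
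$$\rho=\frac1{r-1},\quad\xi=\frac j{j-1},\quad g=b(1-j),\quad
A=P\rho,\quad V=\xi(3P+2Q).$$
By lemma \ref{regular} we have $g\neq0$ and $\xi\neq0,1$.

\begin{lemma}\label{system}
We have $g=(1-P^2)\rho$, $b=(1-\xi)g$, and
\begin{align}
\dot r&=rP,\label{S1}\\
\dot P&=(1-P^2)(\xi-\tfrac12),\label{S2}\\
3\dot Q&=g+(3-2\xi)(\tfrac94-Q^2),\label{S3}\\
\dot\xi&=\xi(\xi-1)(\tfrac12P-Q).\label{S4}
\end{align}
Moreover,
\begin{equation}\label{Hdot}
\dot H=-A-\frac V2,\qquad
\ddot H=\frac{V^2}{12}+A^2-\xi PQ+\rho-\frac{3\xi}2-\Big(\frac{4\xi}3+\frac12\Big)g,
\end{equation}
and $\Phi=0$, where
\begin{multline*}
\Phi=36A^2+V^2-6(4\xi-3)AQ-24\xi PQ\\
+(28\xi+21)PA+(24-64\xi)\rho+36(1-\xi).
\end{multline*}
\end{lemma}

\begin{proof}
Equations \eqref{S1} and \eqref{S4} and the formula for $b$ follow from the definitions. The limits of \eqref{E2}, \eqref{E1} and \eqref{E6} give
$$g=(1-P^2)\rho,\qquad n=\frac g2+\frac\xi2(1-P^2),\qquad
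m=\frac g{12}+\frac\xi3\Big(\frac94-Q^2\Big).$$
By \eqref{sv}, the limits of $\Delta\ell$ and $\Delta\mu$ are $n-\dot P$ and $m-\dot Q$. So \eqref{E3} and \eqref{E5} give \eqref{S2} and \eqref{S3}. We deduce that
$$\dot g=-(2\xi P+A)g,\qquad\dot A=(\xi+\tfrac12)g-\rho-A^2.$$
Differentiating $b=(1-\xi)g$ logarithmically twice, we get \eqref{Hdot}.

We now apply $\partial_c$ to \eqref{E5} and take the limit. In doing so we write $\Delta\mu=s^2\partial_cm+cm-\mu_{\tau\tau}$. Since $\partial_cm$ is bounded, the limit of $\partial_c\Delta\mu$ is that of $3\partial_cm+m-m_{\tau\tau}$. Hence the terms in $\partial_cm$ cancel. We also have $\partial_cH\equiv H_{xx}=H_{\tau\tau}$. We obtain
$$\ddot m+2Q\dot m-2m^2+2m=\frac g2\left(\ddot H+\xi\Big(m-\frac n2\Big)-\xi+1\right).$$
We evaluate both sides using the formulas above. All the terms of the left-hand side that do not contain $g$ cancel, and its product with $108/g$ is
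\begin{multline*}
45\xi^2P^2+(42\xi^2-30\xi)PQ-4\xi^2Q^2+18A^2+36\xi PA+(24\xi-18)AQ\\
+9\rho-(17\xi+6)g+27\xi^2-99\xi+18.
\end{multline*}
The product of the right-hand side with $108/g$ is
$$54\big(\xi^2P^2+\xi(\xi-1)PQ+A^2+\rho\big)-(81\xi+27)g+27\xi^2-135\xi+54.$$
Since $g=\rho-PA$, the second expression minus the first is $\Phi$.
\end{proof}

\begin{lemma}\label{algebraic}
The elements $r$, $j$ and $b$ are algebraic over $\C(Z)$. They generate with $Z$ the function field of a compact Riemann surface $X$, on which the dot is $Z\frac\rmd{\rmd Z}$. There is a point of $X$ at which $r=1$ and $Z\neq0,\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\dot H$ is algebraic over $\C(Z)$.} Since $\partial_cH$ is bounded, $H_x\to0$. Therefore
\begin{equation}\label{HB}
\tfrac12\dot H=\iota_1(B_1'/B_1)=-\iota_2(B_2'/B_2).
\end{equation}
This element lies in the images of both $\iota_1$ and $\iota_2$, so it is algebraic over $\C(Z)$. The same then holds for $\ddot H$.

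\emph{Step 2: $r$ is algebraic over $\C(b,\dot H,\ddot H)$.} Otherwise there is a valuation, trivial on this field, for which $\rho$ is unbounded. We have $V=-2(A+\dot H)$ and $\xi g=g-b$. Eliminating $Q$ and $\xi$ from the second formula of \eqref{Hdot}, we get
$$\ddot H=\frac{(A+\dot H)^2}3+A^2+\frac{A\dot H}\rho+2\rho-\frac{17}6g+\frac43b-\frac{3(g-b)}{2\rho},
\qquad g=\rho-\frac{A^2}\rho.$$
Thus $(\frac43+o(1))A^2+O(A)=(\frac56+o(1))\rho$, and so $A^2\sim\frac58\rho$. It follows that $P\to0$, $g\sim\rho$, $\xi\to1$, $V\sim-2A$ and $Q\sim-A$. Hence $\Phi=46A^2-40\rho+o(\rho)\sim-\frac{45}4\rho$. This contradicts $\Phi=0$.

\emph{Step 3: a remark.} Consider a valuation, trivial on $\C$, on a field that contains $r$ and $j$ and is stable under the dot. Assume that $\dot u=O(u)$ for all $u$. Then we cannot have $r\to1$. Indeed, this would give $P\to0$ and $\dot P\to0$, hence $\xi\to\frac12$ by \eqref{S2}. The elements $Q$ and $\dot Q$ are bounded, while $g\sim\rho$ is not. This contradicts \eqref{S3}.

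\emph{Step 4: $b$ is algebraic over $\C(Z)$.} Suppose not, and let $\Omega_0$ be the algebraic closure of $\C(Z)$ in $\Omega$. By steps 1 and 2, $r$ is algebraic over $\Omega_0(b)$. So is $j$, since $b(1-j)=(1-P^2)\rho$. We embed $\Omega_0(b,r,j)$ into $\Omega_0\{\!\{1/b\}\!\}$. Since $\dot b/b\in\Omega_0$, we have $\dot u=O(u)$ for all $u$. By lemma \ref{system} we have $2b(r-1)=1-P^2-2\dot P$, which is bounded. Hence $r\to1$, contradicting step 3.

\emph{Step 5.} We have proved the first two assertions. If $r$ were constant, \eqref{S1}--\eqref{S4} would give $P=0$, $\xi=\frac12$, $Q=0$ and $\rho=-\frac92$, and so $\Phi=54$. Hence $r$ is a non-constant meromorphic function on $X$, and it takes the value $1$. By step 3 this cannot happen over $Z=0$ or $Z=\infty$.
\end{proof}

\subsection{Solution of the system}\label{secsolve}

We fix a point of $X$ at which $r=1$ and $Z=Z_0\in\C^*$. We expand the functions on $X$ at this point as Puiseux series in $\tau=\log(Z/Z_0)$. The dot is now $\frac\rmd{\rmd\tau}$, and orders and limits refer to $\tau$.

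\begin{lemma}\label{leading}
There is $a\in\C^*$ such that
$$r-1\sim\frac{\tau^2}4,\qquad P\sim\frac\tau2,\qquad Q\sim-\frac1\tau,\qquad\xi-1\sim a\tau.$$
\end{lemma}

\begin{proof}
Let $d=\ord(r-1)>0$ and $\delta=\ord j$. Then
$$\tau P\to0,\qquad\tau A\to d,\qquad\tau Q\to\delta.$$
By \eqref{S2}, $2\xi-1$ is the logarithmic derivative of $\frac{1+P}{1-P}$. Hence $\tau\xi$ is bounded, and its limit is non-zero if and only if $P\to\pm1$. In that case $\tau\xi P$ tends to $-\frac12\ord(1\mp P)$, which is negative.

\emph{First case: $\ord\xi=-e$ with $0<e\leqslant1$.} Then $j\to1$, so $\delta=0$, and \eqref{S4} gives $\tau\xi(Q-\frac12P)\to e$. We shall see that $\tau\xi P$ and $\tau\xi/P$ have finite limits $p$ and $p'$. Then $\tau\xi Q\to e+\frac p2$, $\tau V\to4p+2e$ and $\tau^2\xi\rho\to dp'$. So $\tau^2\Phi$ tends to
$$\Phi_0=36d^2+(4p+2e)^2-24de+16dp-64dp'.$$
If $e=1$, then $P\to\pm1$. If $e<1$, then $P$ has a limit in $\C\cup\{\infty\}$ different from $\pm1$. If this limit is $0$, then \eqref{S2} gives $P\sim\frac{\tau\xi}{1-e}$. If it is $\infty$, then \eqref{S2} gives $\frac1P\sim\frac{\tau\xi}{1-e}$. Since $d=1+\ord P$, we obtain the following table.
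$$\begin{array}{l|cccc}
 & d & p & p' & \Phi_0\\ \hline
e=1 & 1 & \text{negative} & p & 16(p-1)^2\\
e<1,\ \ord P=0 & 1 & 0 & 0 & 4(3-e)^2\\
e<1,\ P\to0 & 2-e & 0 & 1-e & 16\\
e<1,\ P\to\infty & e & 1-e & 0 & 16
\end{array}$$
In every line $\Phi_0\neq0$, so this case does not occur.

\emph{Second case: $\xi$ has a finite limit $\xi_0$.} If $\delta>0$ then $\xi_0=0$, and if $\delta<0$ then $\xi_0=1$. The series $P$ is bounded: otherwise \eqref{S2} would give $\frac1P=O(\tau)$, contradicting $\tau P\to0$. So $P=P_0+O(\tau)$ by \eqref{S2}.

If $P_0\neq0$, then $d=1$ and $\tau^2\Phi$ tends to $36+4\xi_0^2\delta^2-6(4\xi_0-3)\delta$. This number is at least $36$, whatever the sign of $\delta$. Hence $P_0=0$, $d\geqslant2$ and $g\sim\rho$. Equation \eqref{S3} now gives
$$\tau^2\rho\to(3-2\xi_0)\delta^2-3\delta.$$
Since $d\geqslant2$, this forces $d=2$ and $\delta\neq0$. Then $P\sim(\xi_0-\frac12)\tau$ by \eqref{S2}, so $\tau^2\rho\to\frac4{2\xi_0-1}$. If $\xi_0=0$ we get $3\delta^2-3\delta+4=0$, which has no real root. So $\xi_0=1$, $\delta<0$ and $\delta^2-3\delta=4$. Hence $\delta=-1$, and the lemma follows.
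\end{proof}

\begin{lemma}\label{explicit}
We have $a^2=-\frac94$. With $y=\frac{2a}3\sinh\tau\in\C(Z)$, we have
\begin{equation}\label{solution}
r=\frac{4(1-y)}{(2-y)^2},\qquad j=\frac{2-y}{3y(1-y)},\qquad b=\frac6y.
\end{equation}
\end{lemma}

\begin{proof}
The series $\hat P=P/\tau$, $\hat R=(r-1)/\tau^2$, $\hat Q=\tau Q$ and $\hat\xi=(\xi-1)/\tau$ tend to $\frac12$, $\frac14$, $-1$ and $a$. Equations \eqref{S1}--\eqref{S4} take the form
$$\tau\frac{\rmd}{\rmd\tau}\big(\hat P,\hat R,\hat Q,\hat\xi\big)=
\Big(\frac12-\hat P,\ \hat P-2\hat R,\ \hat Q+\frac1{3\hat R}-\frac{\hat Q^2}3,\ -(1+\hat Q)\hat\xi\Big)+\tau G.$$
Here $G$ is a rational function of $\tau$ and of the four unknowns, regular at the limit point. The linear part at this point is triangular, with eigenvalues $-1,-2,\frac53,0$.

If the four series contain non-integer exponents, the smallest one is an eigenvalue and the corresponding coefficients form an eigenvector. So this exponent is $\frac53$; it occurs in $\hat Q$, with a coefficient $C\neq0$, and it does not occur in $\hat P$ or $\hat R$. But
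$$\tau^2\Phi=36\frac{\hat P^2}{\hat R^2}+4\hat Q^2-6\frac{\hat P\hat Q}{\hat R}-\frac{40}{\hat R}+\tau G_0$$
with $G_0$ regular, so the coefficient of $\tau^{5/3}$ in $\tau^2\Phi$ would be $-20C\neq0$. Hence the four series are power series in $\tau$. As no positive integer is an eigenvalue, the system has only one power series solution for a given $a$.

Solving \eqref{S1}--\eqref{S4} term by term, we find
\begin{align*}
\xi&=1+a\tau+\tfrac23a^2\tau^2-\tfrac13a\tau^3+\big(\tfrac7{18}a^2-\tfrac2{27}a^4\big)\tau^4+O(\tau^5),\\
P&=\tfrac12\tau+\tfrac12a\tau^2+\big(\tfrac29a^2-\tfrac1{24}\big)\tau^3-\tfrac5{24}a\tau^4
+\big(\tfrac1{240}-\tfrac{37}{360}a^2-\tfrac2{135}a^4\big)\tau^5+O(\tau^6),\\
\rho&=4\tau^{-2}-\tfrac83a\tau^{-1}+\big(\tfrac89a^2-\tfrac13\big)+\tfrac49a\tau
+\big(\tfrac1{60}-\tfrac7{15}a^2-\tfrac{64}{405}a^4\big)\tau^2+O(\tau^3),\\
Q&=-\tau^{-1}+\tfrac13a+\big(\tfrac79a^2+\tfrac{11}{12}\big)\tau
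-\big(\tfrac{29}{27}a^3+\tfrac{31}{12}a\big)\tau^2+q\tau^3+O(\tau^4),
\end{align*}
where $q=\frac{1301}{2835}a^4+\frac{862}{945}a^2-\frac{59}{720}$. Consequently
\begin{align*}
A&=2\tau^{-1}+\tfrac23a-\tfrac13\tau-\big(\tfrac4{27}a^3+\tfrac23a\big)\tau^2
+\big(\tfrac8{135}a^4+\tfrac1{45}a^2+\tfrac7{180}\big)\tau^3+O(\tau^4),\\
V&=-2\tau^{-1}-\tfrac43a+\big(\tfrac89a^2+\tfrac{10}3\big)\tau+\big(\tfrac13a-\tfrac4{27}a^3\big)\tau^2\\
&\qquad+\big(2q-\tfrac{26}{27}a^4-\tfrac{16}9a^2-\tfrac18\big)\tau^3+O(\tau^4).
\end{align*}
The coefficient of $\tau^2$ in $\Phi$ is then
$$-20q+\tfrac{188}{81}a^4+\tfrac{76}{27}a^2-\tfrac{59}{36}=-\tfrac{12}7a^2(4a^2+9).$$
Since $a\neq0$, we get $a^2=-\frac94$.

It remains to check that \eqref{solution} defines a solution of \eqref{S1}--\eqref{S4} with the same leading terms. We have $\dot y^2=y^2-1$ and $\ddot y=y$. With $N=2-4y+3y^2$, the formulas \eqref{solution} for $r$ and $j$ give
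$$P=\frac{-y\dot y}{(1-y)(2-y)},\qquad Q=\frac{(3y-2)\dot y}{2y(1-y)},\qquad\xi=\frac{2-y}N,$$
$$1-P^2=\frac{2N}{(1-y)(2-y)^2},\qquad\frac94-Q^2=\frac N{2y^2(1-y)}=-\frac g4,$$
$$\dot P=\frac{2+2y-3y^2}{(1-y)(2-y)^2},\qquad\dot Q=-\frac{2-2y+y^2}{2y^2(1-y)}.$$
Equations \eqref{S2} and \eqref{S3} follow, while \eqref{S1} and \eqref{S4} hold by construction. We also have $r-1\sim\frac14\tau^2$, $\xi-1\sim\frac32y\sim a\tau$ and $(1-\xi)g=6/y$. We conclude by uniqueness.
\end{proof}

\subsection{The remaining solution is not real}\label{secend}

We return to functions of $(z,w)$ and to their expansions in $x$.

\begin{proof}[Proof of proposition \ref{key}]
By lemma \ref{explicit} we have $\dot H=-\frac{Z^2+Z_0^2}{Z^2-Z_0^2}$. Since $\iota_1$ and $\iota_2$ are injective, \eqref{HB} shows that $B_1^2$ and $B_2^2$ are constant multiples of
$$\frac{e^z}{e^{2z}-Z_0^2}\quad\text{and}\quad\frac{e^w}{e^{2w}-Z_0^{-2}}.$$
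We set $X_1=e^z/Z_0$ and $X_2=Z_0e^w$, so that $X_1X_2=e^{2x}$. We also set
$$Y=\frac{12e^x}b=\frac{12X_1X_2}{b_1}\in L.$$
Then $Y^2$ is a constant multiple of $(X_1^2-1)(X_2^2-1)$. We have $Y\to2y$ by \eqref{solution}, and $(X_1^2-1)(X_2^2-1)\to-4\sinh^2\tau=4y^2$. Hence
$$Y^2=(X_1^2-1)(X_2^2-1).$$

We define
$$M_1=\frac{e^{2x}+Y-1}2,\qquad M_2=\frac{1-(e^{2x}-Y)^2}4,\qquad
r^*=\frac{4M_1M_2}{(M_1+M_2)^2}.$$
On the surface, the functions $x$ and $b$ are real. So $M_1$ and $M_2$ are real there, and $r^*\leqslant1$ wherever it is defined. We will prove that $r_1=r^*$. Since $r_1>1$, this is the desired contradiction.

Eliminating $j_1$ between \eqref{one} and \eqref{two}, we see that $R=r_1$ satisfies
\begin{equation}\label{gordon}
2(R-1)\Delta\log R=|\nabla\log R|^2+b_1(R-1)^2.
\end{equation}
We claim that $R=r^*$ also does. We introduce complex coordinates $u,v$ by $X_1=\cosh(u+iv)$ and $X_2=\cosh(u-iv)$, with branches such that $Y=\sinh(u+iv)\sinh(u-iv)$. Then
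$$M_1=\sinh^2u,\qquad M_2=\sin^2v\cos^2v,\qquad b_1\,\rmd z\,\rmd w=12(\rmd u^2+\rmd v^2).$$
So in these coordinates we must check \eqref{gordon} with $12$ in place of $b_1$. We have $r^*=\sin^22\varphi$, where $\tan\varphi=\frac{\sinh u}{\sin v\cos v}$, and the equation reduces to
$$\varphi_{uu}+\varphi_{vv}=-\tfrac34\sin4\varphi.$$
Both sides are equal to $3\sinh u\sin v\cos v\,(M_1-M_2)/(M_1+M_2)^2$. This proves the claim. (The function $\varphi$ is one of the classical separable solutions of the sine-Gordon equation.)

We now compare the Cauchy data on $x=0$. Since $H_x\to0$, we have $Y_x\to2y$. Therefore
$$M_1\to y,\quad M_2\to y(1-y),\quad(M_1)_x\to1+y,\quad(M_2)_x\to-(1-2y)(1-y).$$
It follows that $r^*\to\frac{4(1-y)}{(2-y)^2}$ and that
$$\frac{r^*_x}{r^*}=\frac{M_2-M_1}{M_1+M_2}\left(\frac{(M_1)_x}{M_1}-\frac{(M_2)_x}{M_2}\right)\to-1.$$
The function $r_1=re^{-x}$ has the same limit by \eqref{solution}, and $(\ell_1)_x=sn-1\to-1$.

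Suppose that $r_1\neq r^*$, and let $e=\ord(r_1-r^*)$. By \eqref{star} and the above limits, $e>1$ and $(r_1-r^*)_{xx}$ has order $e-2$. But \eqref{gordon} expresses $R_{xx}$ as a polynomial in $R$, $R_x$, $R_\tau$, $R_{\tau\tau}$, $b_1$, $\frac1R$ and $\frac1{R-1}$. These are bounded for both solutions, so $(r_1-r^*)_{xx}=O(x^{e-1})$. This is impossible. Hence $r_1=r^*$ in $F\subset\cK$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of theorem \ref{main}]
By lemma \ref{criterion} we have $\nu_1^2\neq\nu_2^2$. If $K$ is constant, (D2) shows that $K=\kappa=-1$.

Assume that $K$ is not constant. By proposition \ref{key}, $r_1/r_2$ is a constant different from $1$. Up to exchanging the immersions, we may write $r_1/r_2=\frac\lambda{\lambda+1}$ with $\lambda>0$. We work in a disc where lemma \ref{threeeq} applies, and we set $\chi=1-\kappa K$. Equation \eqref{one} reads
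$$\|\rmd\ell_k\|^2=-4\kappa\Big(1+\chi-\frac1{r_k}-\chi r_k\Big).$$
Since $\rmd\ell_1=\rmd\ell_2$ and $r_1\neq r_2$, we get $\chi=\frac1{r_1r_2}$, and then
$$\|\rmd\ell_k\|^2=-4\kappa\Big(1-\frac1{r_1}\Big)\Big(1-\frac1{r_2}\Big).$$
This forces $\kappa=-1$. Hence $K+1=\chi=(1-\nu_1^2)(1-\nu_2^2)$.

Since $r_1>1$, we can define a function $u>0$ by $(\lambda+1)r_1=\lambda r_2=\Lambda(u)^2$. Then $\nu_1^2$ and $\nu_2^2$ have the announced form, and the last displayed equation becomes $\|\rmd u\|=1$. Equation \eqref{two} reads
$$\Delta_\Sigma\log\Lambda(u)=-K=1-\frac{\lambda(\lambda+1)}{\Lambda(u)^4},$$
which gives $\Delta_\Sigma u=\Lambda'(u)/\Lambda(u)$. Since $\|\rmd u\|=1$, the metric is locally of the form $\rmd u^2+G(u,v)^2\rmd v^2$, with $G_u/G=\Delta_\Sigma u$. So $G=\Lambda(u)$ after a change of the coordinate $v$.

We have found an isometry from an open subset of $\Sigma$ into $(\R^2,\rmd s_\lambda^2)$. Both surfaces are real analytic, the first is simply connected and the second is complete. Hence this isometry extends to a local isometry defined on $\Sigma$ \cite[chapter VI, theorem 6.3]{kn}. The formulas for $\nu_1^2$, $\nu_2^2$ and $K$ extend by analyticity.
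\end{proof}

\section{Applications}

\subsection{The number of associate families}

\begin{cor}\label{count}
Let $\Sigma$ be a simply connected Riemannian surface. Then $\Sigma$ has at most one associate family of minimal isometric immersions into $\s^2\times\R$. If $K$ is not identically $-1$, then $\Sigma$ has at most two such families in $\h^2\times\R$, and it has exactly two if and only if it admits a local isometry into $(\R^2,\rmd s_\lambda^2)$ for some $\lambda>0$.
\end{cor}

\begin{proof}
The assertion on $\s^2\times\R$ is contained in theorem \ref{main}. In $\h^2\times\R$, if $f_2$ is not associate to $f_1$, then the relation $K+1=(1-\nu_1^2)(1-\nu_2^2)$ determines $\nu_2^2$ from $\nu_1^2$. So there are at most two families, by lemma \ref{criterion}.

It remains to see that the metric $\rmd s_\lambda^2$ does have two families. Its curvature is $K=-1+\lambda(\lambda+1)\Lambda^{-4}$. The functions $\nu_1=\frac{\sinh u}\Lambda$ and $\nu_2=\frac{\cosh u}\Lambda$ take their values in $(-1,1)$, and
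$$\nu_1'=\frac{(\lambda+1)\cosh u}{\Lambda^3},\qquad\nu_2'=\frac{\lambda\sinh u}{\Lambda^3}.$$
From these formulas we get, for $k=1,2$,
$$(\nu_k')^2=-(1-\nu_k^2)(K+\nu_k^2),\qquad\frac{(\Lambda\nu_k')'}\Lambda=(2K+1+\nu_k^2)\nu_k.$$
By (D1), $\nu_1$ and $\nu_2$ are the angle functions of two minimal isometric immersions into $\h^2\times\R$. These are not associate, since $\nu_1^2<\nu_2^2$.
\end{proof}

\begin{rem}
The case $K=\kappa=-1$ is described by (D2). Let $\Sigma$ be a domain of $\h^2$. Then either $\nu^2=1$, or $|\nu|$ is the hyperbolic tangent of the distance to a geodesic of $\h^2$, and every geodesic occurs \cite[section 4]{daniel15}. So there are infinitely many families. Together with corollary \ref{count}, this describes all pairs of isometric minimal surfaces in $\s^2\times\R$ and in $\h^2\times\R$. For a surface that is not simply connected, these results apply to the universal cover.
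\end{rem}

\subsection{Intrinsic isometries}

\begin{cor}
Let $f:\Sigma\to\M^2\times\R$ be a minimal isometric immersion of a simply connected surface. If $\M^2=\h^2$, assume that $K$ is not identically $-1$. Then every isometry $\psi$ of $\Sigma$ preserves $\nu^2$, and $f\circ\psi$ is associate to $f$.
\end{cor}

\begin{proof}
By lemma \ref{criterion} the two assertions are equivalent. If they failed, the pair $(f,f\circ\psi)$ would be in case (2) of theorem \ref{main}. There $\nu^2$ is a function of $\Lambda$, hence a function of $K=-1+\lambda(\lambda+1)\Lambda^{-4}$. So $\psi$ would preserve $\nu^2$, which is a contradiction.
\end{proof}

\end{document}
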